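\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\intR}{\int_{\R^2}}

\begin{document}

\title[An elementary proof of the separation threshold]
{An elementary proof of the separation threshold for two-component attractive Bose--Einstein condensates in displaced harmonic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a planar two-component attractive Bose--Einstein condensate at the critical interspecies coupling, confined by two harmonic traps whose centers are a distance $d>0$ apart. Yu and Tang recently showed that ground states exist exactly when $d\ge d_c=\Lambda_*^{-1/4}$, where $\Lambda_*\in(0,\infty)$ is the maximum of an auxiliary variational problem. We give a short proof of this result, including the endpoint $d=d_c$, for the full range of parameters. It rests on two explicit inequalities, each derived in a few lines from the scalar Gagliardo--Nirenberg inequality. Concentration-compactness, the nondegeneracy of the scalar ground state and blow-up profiles are not used. The proof also gives an explicit lower bound for $d_c$.
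\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with ground states of the Gross--Pitaevskii system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
-\Delta u_1+V_1(x)u_1&=\mu u_1+a_1u_1^3+\beta u_2^2u_1\ \text{ in }\R^2,\\
-\Delta u_2+V_2(x)u_2&=\mu u_2+a_2u_2^3+\beta u_1^2u_2\ \text{ in }\R^2,
\end{aligned}
\right.
\end{equation}
which models a trapped binary condensate with attractive interactions $a_1,a_2,\beta>0$. As in \cite{GLWZ,YT}, ground states are understood as minimizers of the associated energy under the constraint $\|u_1\|_2^2+\|u_2\|_2^2=1$, and $\mu$ is the Lagrange multiplier.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^2$, which is unique by \cite{Kwong}. Put $a^*:=\|Q\|_2^2$, fix $0<a_1,a_2<a^*$, and set
\[
\beta^*:=a^*+\sqrt{(a^*-a_1)(a^*-a_2)},\qquad
\gamma:=\frac{\sqrt{a^*-a_2}}{\sqrt{a^*-a_1}+\sqrt{a^*-a_2}}.
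\]
By the work of Bao and Cai \cite{BaoCai} and of Guo, Li, Wei and Zeng \cite{GLWZ}, minimizers exist for $\beta<\beta^*$ and do not exist for $\beta>\beta^*$. At $\beta=\beta^*$ the answer depends on the traps. According to \cite[Theorem~1.2]{GLWZ}, there is no minimizer if $V_1$ and $V_2$ vanish at a common point, and there is one if the ground state energy lies strictly below $\inf(\gamma V_1+(1-\gamma)V_2)$. Yu and Tang \cite{YT} settled the case $V_i(x)=|x-x_i|^2$, $x_1\ne x_2$, completely. Our aim is to give a simpler proof of their result.

After a rigid motion, the centers are $0$ and $de_1$, with $e_1=(1,0)$ and $d=|x_1-x_2|$. Let $\Sigma$ be the space of real-valued $u\in H^1(\R^2)$ with $|x|u\in L^2(\R^2)$, and let
\[
\Mcal:=\bigl\{U=(u_1,u_2)\in\Sigma\times\Sigma:\ \|u_1\|_2^2+\|u_2\|_2^2=1\bigr\}.
\]
On $\Mcal$ define
\begin{align*}
\Fcal(U)&:=\intR\Bigl(|\nabla u_1|^2+|\nabla u_2|^2-\frac{a_1}{2}u_1^4-\frac{a_2}{2}u_2^4-\beta^*u_1^2u_2^2\Bigr)\dd x,\\
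\Pcal_d(U)&:=\intR\bigl(|x|^2u_1^2+|x-de_1|^2u_2^2\bigr)\dd x,\qquad \Pcal:=\Pcal_1.
\end{align*}
The ground state energy at the critical coupling is
\[
e_*(d):=\inf_{U\in\Mcal}\bigl\{\Fcal(U)+\Pcal_d(U)\bigr\}.
\]
Following \cite{YT}, we write $c_\gamma:=\gamma(1-\gamma)$, $m_\gamma(d):=c_\gamma d^2$ and
\begin{equation}\label{eq:Lambda}
\Lambda_*:=\sup_{\substack{U\in\Mcal\\ \Pcal(U)<c_\gamma}}\frac{c_\gamma-\Pcal(U)}{\Fcal(U)}.
\end{equation}
The denominator is positive by Proposition~\ref{prop:upper} below. The first result identifies the threshold.

\begin{theorem}[{\cite[Theorem~1.1]{YT}}]\label{thm:main}
Let $0<a_1,a_2<a^*$. Then $0<\Lambda_*<\infty$, and the number $d_c:=\Lambda_*^{-1/4}$, which depends only on $(a_1,a_2)$, has the following properties.
\begin{enumerate}
\item[$(i)$] For $0<d<d_c$, we have $e_*(d)=m_\gamma(d)$ and there is no minimizer.
\item[$(ii)$] For $d>d_c$, we have $e_*(d)<m_\gamma(d)$ and there is a minimizer.
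\item[$(iii)$] For $d=d_c$, we have $e_*(d_c)=m_\gamma(d_c)$, and there is a minimizer precisely when \eqref{eq:Lambda} has a maximizer.
\end{enumerate}
\end{theorem}

\begin{remark}
The heart of the matter is the bound $\Lambda_*<\infty$. In \cite{YT} it is obtained by blow-up analysis from an $H^1$ stability estimate for the optimizers of the vector Gagliardo--Nirenberg inequality. That estimate in turn uses concentration-compactness, a modulation argument and the nondegeneracy of $Q$. We observe that one need not know that $U$ is close to an optimizer, but only that its two components are nearly in the right proportion. This weaker information comes from applying the scalar inequality to one linear combination of $|u_1|$ and $|u_2|$; see Proposition~\ref{prop:shape}. As a by-product we obtain
\begin{equation}\label{eq:explicit}
d_c^4\ge\frac14\Bigl(1-\frac{\max\{a_1,a_2\}}{a^*}\Bigr).
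\end{equation}
\end{remark}

The second result decides the endpoint case.

\begin{theorem}[{\cite[Theorem~1.3]{YT}}]\label{thm:endpoint}
For all $0<a_1,a_2<a^*$, problem \eqref{eq:Lambda} has a maximizer. Consequently $e_*(d)$ is attained if and only if $d\ge d_c$.
\end{theorem}

\begin{remark}
In \cite{YT}, a concentrating maximizing sequence is expanded to second order around $Q$. Its level is bounded in terms of the inverse of a linearized operator, and then compared with that of semi-trivial test functions built from $Q$. We keep the idea of a semi-trivial competitor, but build it from the density $u_1^2+u_2^2$ of the sequence itself (Lemma~\ref{lem:lower}). The unknown second moment of the density then cancels, so no limit profile has to be identified. The linearized operator is replaced by a sum of two squares (Proposition~\ref{prop:mass}).
\end{remark}

\begin{remark}
Several ingredients are taken from earlier work. The quotient \eqref{eq:Lambda}, the rotated coordinates of Section~\ref{sec:prelim} and the scaling reduction of Section~\ref{sec:scaling} come from \cite{YT}. The decomposition \eqref{eq:F} comes from \cite{GLWZ}. Estimating the components separately by the Gagliardo--Nirenberg and H\"older inequalities, as in Proposition~\ref{prop:mass}, is a device used for the problem with two mass constraints by Guo, Zeng and Zhou \cite[proof of Theorem~1.1]{GZZ} and by Peng, Zeng, Zhang and Zhou \cite[Section~3]{PZZZ}. No result of these four papers is assumed below.
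\end{remark}

Section~\ref{sec:prelim} fixes the notation and records some identities. Section~\ref{sec:stability} contains the two key inequalities, and Section~\ref{sec:aux} bounds $\Lambda_*$ from above and below. Theorems~\ref{thm:main} and~\ref{thm:endpoint} are proved in Sections~\ref{sec:scaling} and~\ref{sec:endpoint}.

\section{Preliminaries}\label{sec:prelim}

We use Weinstein's sharp Gagliardo--Nirenberg inequality \cite{Weinstein},
\begin{equation}\label{eq:GN}
\frac{a^*}{2}\intR u^4\dd x\le\|\nabla u\|_2^2\,\|u\|_2^2,\qquad u\in H^1(\R^2),
\end{equation}
in which equality holds for $q:=Q/\sqrt{a^*}$. Since $Q$ decays exponentially \cite[Proposition~4.1]{GNN}, we have $q\in\Sigma$. Nothing else about $Q$ is needed. We also use the standard facts that $|\nabla|u||=|\nabla u|$ and $|\nabla\sqrt{u_1^2+u_2^2}|^2\le|\nabla u_1|^2+|\nabla u_2|^2$ a.e.\ for real $H^1$ functions \cite[Theorem~6.17]{LiebLoss}.

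Put $\sigma_i:=\sqrt{1-a_i/a^*}\in(0,1)$, so that
\[
a_i=a^*(1-\sigma_i^2),\qquad \beta^*=a^*(1+\sigma_1\sigma_2),\qquad \gamma=\frac{\sigma_2}{\sigma_1+\sigma_2}.
\]
Exchanging the two components and reflecting $x\mapsto de_1-x$ interchanges $a_1$ and $a_2$, and preserves $\Pcal_d$ and $c_\gamma$. We therefore assume throughout that
\[
\sigma_1\le\sigma_2,\qquad\text{that is,}\qquad \tfrac12\le\gamma<1.
\]

To each $U\in\Mcal$ we associate the functions
\begin{align*}
\rho&:=u_1^2+u_2^2, & w&:=(1-\gamma)u_1^2-\gamma u_2^2,\\
v&:=\sqrt{\gamma}\,|u_1|+\sqrt{1-\gamma}\,|u_2|, & \zeta&:=\sqrt{1-\gamma}\,|u_1|-\sqrt{\gamma}\,|u_2|,
\end{align*}
and, with $z:=(1-\gamma)e_1$, the numbers
\begin{align*}
K&:=\|\nabla u_1\|_2^2+\|\nabla u_2\|_2^2, & I&:=\intR|x-z|^2\rho\dd x,\\
\nu&:=\intR w\dd x=\|u_1\|_2^2-\gamma, & \delta&:=c_\gamma-\Pcal(U).
\end{align*}
For a sequence $\{U_n\}$ these carry the index $n$. Since $(v,\zeta)$ is an orthogonal transform of $(|u_1|,|u_2|)$,
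\begin{equation}\label{eq:rotation}
v^2+\zeta^2=\rho,\qquad \|\nabla v\|_2^2+\|\nabla\zeta\|_2^2=K.
\end{equation}
Moreover $w=\zeta\,(\sqrt{1-\gamma}\,|u_1|+\sqrt\gamma\,|u_2|)$, and the square of the last factor lies between $(1-\gamma)\rho$ and $\rho$. Hence
\begin{equation}\label{eq:w}
(1-\gamma)\rho\zeta^2\le w^2\le\rho\zeta^2,\qquad\text{and so}\qquad|\nu|\le\|\zeta\|_2.
\end{equation}

\begin{lemma}\label{lem:basic}
For $U\in\Mcal$, we have $KI\ge1$ and $D:=K-\frac{a^*}{2}\intR\rho^2\dd x\ge0$. Furthermore,
\begin{align}
\Fcal(U)&=D+\frac{a^*}{2}(\sigma_1+\sigma_2)^2\intR w^2\dd x\ge0,\label{eq:F}\\
\delta+I&=(2\gamma-1)\nu-2\intR (x-z)\cdot e_1\,w\dd x\label{eq:P}\\
&\le(2\gamma-1)|\nu|+2\sqrt I\,\|\zeta\|_2.\label{eq:P-bound}
\end{align}
\end{lemma}

\begin{proof}
The first claim is the uncertainty principle: integration by parts gives
\[
1=-\intR(x-z)\cdot(u_1\nabla u_1+u_2\nabla u_2)\dd x\le\sqrt{KI}.
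\]
Inequality \eqref{eq:GN} for $\sqrt\rho$ gives $D\ge0$. Identity \eqref{eq:F} follows by expanding the square of $(\sigma_1+\sigma_2)w=\sigma_1u_1^2-\sigma_2u_2^2$. To obtain \eqref{eq:P}, insert $u_1^2=\gamma\rho+w$ and $u_2^2=(1-\gamma)\rho-w$ into $\Pcal(U)$ and use
\begin{align*}
\gamma|x|^2+(1-\gamma)|x-e_1|^2&=c_\gamma+|x-z|^2,\\
|x|^2-|x-e_1|^2&=2(x-z)\cdot e_1-(2\gamma-1).
\end{align*}
Finally, \eqref{eq:P-bound} follows from $|w|\le\sqrt\rho\,|\zeta|$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{Two elementary stability estimates}\label{sec:stability}

By \eqref{eq:P-bound}, the gain $\delta$ in potential energy is governed by $\|\zeta\|_2$ and $\nu$. In this section we bound each of them in terms of $\Fcal(U)/K$. The first estimate is all that Theorem~\ref{thm:main} requires.

\begin{proposition}\label{prop:shape}
For every $U\in\Mcal$,
\[
\sigma_1^2K\|\zeta\|_2^2\le\Fcal(U).
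\]
\end{proposition}

\begin{proof}
By \eqref{eq:rotation}, we have $\rho^2\le v^4+2\rho\zeta^2$, and \eqref{eq:GN} applied to $v$ gives $\frac{a^*}{2}\intR v^4\dd x\le K(1-\|\zeta\|_2^2)$. Therefore
\[
D+a^*\intR\rho\zeta^2\dd x\ge K\|\zeta\|_2^2.
\]
Now $(\sigma_1+\sigma_2)^2(1-\gamma)=\sigma_1(\sigma_1+\sigma_2)\ge2\sigma_1^2$. Using \eqref{eq:F}, \eqref{eq:w}, $D\ge0$ and $\sigma_1<1$, we get
\[
\Fcal(U)\ge D+\sigma_1^2a^*\intR\rho\zeta^2\dd x
\ge\sigma_1^2\Bigl(D+a^*\intR\rho\zeta^2\dd x\Bigr)\ge\sigma_1^2K\|\zeta\|_2^2.\qedhere
\]
\end{proof}

The second estimate controls only the mass imbalance $\nu$, but with a constant good enough for the endpoint.

\begin{proposition}\label{prop:mass}
For every $U\in\Mcal$,
\[
(\sigma_1+\sigma_2)^2K\nu^2\le\bigl(1+\sigma_1\sigma_2+|\nu|\bigr)\Fcal(U).
\]
\end{proposition}

\begin{proof}
Let $k_i:=\|\nabla u_i\|_2$ and $\ell_i:=\|u_i\|_2$, so that $\ell_1^2=\gamma+\nu$ and $\ell_2^2=1-\gamma-\nu$. By H\"older's inequality and \eqref{eq:GN},
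\[
\frac{a^*}{2}\intR u_i^2u_j^2\dd x\le k_i\ell_ik_j\ell_j,\qquad i,j\in\{1,2\}.
\]
Since $\ell_1^2+\ell_2^2=1$, it follows that
\begin{align*}
\Fcal(U)&\ge k_1^2+k_2^2-(1-\sigma_1^2)k_1^2\ell_1^2-(1-\sigma_2^2)k_2^2\ell_2^2-2(1+\sigma_1\sigma_2)k_1k_2\ell_1\ell_2\\
&=A^2+B^2,
\end{align*}
where $A:=k_1\ell_2-k_2\ell_1$ and $B:=\sigma_1k_1\ell_1-\sigma_2k_2\ell_2$. As $\sigma_1\ell_1^2-\sigma_2\ell_2^2=(\sigma_1+\sigma_2)\nu$, we have
\[
(\sigma_1+\sigma_2)\nu k_1=\ell_1B-\sigma_2\ell_2A,\qquad
(\sigma_1+\sigma_2)\nu k_2=\ell_2B-\sigma_1\ell_1A.
\]
Squaring, applying the Cauchy--Schwarz inequality and adding, we find
\[
(\sigma_1+\sigma_2)^2K\nu^2\le(1+\sigma_1^2\ell_1^2+\sigma_2^2\ell_2^2)(A^2+B^2).
\]
It remains to note that $\sigma_1^2\ell_1^2+\sigma_2^2\ell_2^2=\sigma_1\sigma_2+(\sigma_1^2-\sigma_2^2)\nu\le\sigma_1\sigma_2+|\nu|$.
\end{proof}

\section{Bounds for the auxiliary variational problem}\label{sec:aux}

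We now show that $0<\Lambda_*<\infty$, beginning with the upper bound.

\begin{proposition}\label{prop:upper}
If $U\in\Mcal$ and $\Pcal(U)\le c_\gamma$, then
\begin{equation}\label{eq:key}
\delta+I\le\frac{4}{\sigma_1}\sqrt{\frac{\Fcal(U)}{K}}.
\end{equation}
In particular, $\Fcal(U)>0$ for such $U$, and $\Lambda_*\le4/\sigma_1^2$.
\end{proposition}

\begin{proof}
We have $|x-z|\le|x|+1$, $|x-z|\le|x-e_1|+1$ and $\Pcal(U)\le\frac14$. Minkowski's inequality thus gives $\sqrt I\le\sqrt{\Pcal(U)}+1\le\frac32$. By \eqref{eq:P-bound} and \eqref{eq:w} we obtain $\delta+I\le4\|\zeta\|_2$, and \eqref{eq:key} follows from Proposition~\ref{prop:shape}. Since $\delta\ge0$ and $I>0$, this forces $\Fcal(U)>0$. Finally, $1/K\le I$ yields
\[
\delta\le\frac{4}{\sigma_1}\sqrt{I\,\Fcal(U)}-I\le\frac{4}{\sigma_1^2}\Fcal(U).\qedhere
\]
\end{proof}

For the lower bound, we move all the mass of an arbitrary state into the first component.

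\begin{lemma}\label{lem:lower}
For every $U\in\Mcal$,
\[
\Lambda_*\ge\frac{c_\gamma^2}{4I\,\bigl(\sigma_1^2K+\Fcal(U)\bigr)}.
\]
In particular, $\Lambda_*>0$.
\end{lemma}

\begin{proof}
Let $\tau:=\sqrt{2I/c_\gamma}$ and $\widetilde U(x):=\bigl(\tau\sqrt{\rho(z+\tau x)},\,0\bigr)$. Then $\widetilde U\in\Mcal$ and $\Pcal(\widetilde U)=I/\tau^2=c_\gamma/2$. Also, by Lemma~\ref{lem:basic},
\[
\tau^{-2}\Fcal(\widetilde U)\le K-(1-\sigma_1^2)\frac{a^*}{2}\intR\rho^2\dd x
=\sigma_1^2K+(1-\sigma_1^2)D\le\sigma_1^2K+\Fcal(U).
\]
Testing \eqref{eq:Lambda} with $\widetilde U$ gives the claim.
\end{proof}

Thus $d_c=\Lambda_*^{-1/4}\in(0,\infty)$. The bound $\Lambda_*\le4/\sigma_1^2$ is exactly \eqref{eq:explicit}.

\section{Rescaling and proof of Theorem \ref{thm:main}}\label{sec:scaling}

The dilation $U\mapsto d^{-1}U(\cdot/d)$ is a bijection of $\Mcal$, and the energy $\Fcal+\Pcal_d$ of the image of $U$ equals $d^2\bigl(\Pcal(U)+d^{-4}\Fcal(U)\bigr)$. Hence
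\[
e_*(d)=d^2H(d^{-4}),\qquad\text{where}\qquad H(\lambda):=\inf_{U\in\Mcal}\bigl\{\Pcal(U)+\lambda\Fcal(U)\bigr\},
\]
and the dilation matches the minimizers of the two problems. For $\tau>0$, the state $(\sqrt\gamma,\sqrt{1-\gamma})\,\tau q(\tau(x-z))$ has $w=0$ and $D=0$. By \eqref{eq:F} and \eqref{eq:P}, it has $\Fcal=0$ and $\Pcal=c_\gamma+\tau^{-2}\||x|q\|_2^2$. Letting $\tau\to\infty$ gives
\begin{equation}\label{eq:H-upper}
H(\lambda)\le c_\gamma\qquad\text{for all }\lambda>0.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $\lambda>0$. If $H(\lambda)$ has a minimizing sequence $\{U_n\}$ with $\{K_n\}$ bounded, then $H(\lambda)$ is attained.
\end{lemma}

\begin{proof}
Since $\Fcal\ge0$, the sequence $\{\Pcal(U_n)\}$ is bounded, so $\{U_n\}$ is bounded in $\Sigma\times\Sigma$. Along a subsequence it converges weakly to some $U$. The convergence is strong in $L^2$ by Rellich's theorem and the bound $\int_{|x|>R}\rho_n\dd x\le CR^{-2}$, and then strong in $L^4$ by \eqref{eq:GN}. So $U\in\Mcal$, and $U$ is a minimizer by weak lower semicontinuity of the quadratic terms.
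\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Put $\lambda:=d^{-4}$.

$(i)$ Here $\lambda>\Lambda_*$. We claim that $\Pcal(U)+\lambda\Fcal(U)>c_\gamma$ for every $U\in\Mcal$. This is clear if $\Pcal(U)>c_\gamma$. Otherwise $\Fcal(U)>0$ by Proposition~\ref{prop:upper}, and so $\delta\le\Lambda_*\Fcal(U)<\lambda\Fcal(U)$. In view of \eqref{eq:H-upper}, we have $H(\lambda)=c_\gamma$, and this infimum is not attained.

$(ii)$ Here $\lambda<\Lambda_*$, so $H(\lambda)<c_\gamma$ by \eqref{eq:Lambda}. Choose $\eta>0$ and a minimizing sequence with $\Pcal(U_n)+\lambda\Fcal(U_n)\le c_\gamma-\eta$. Then $\delta_n\ge\eta$ and $\Fcal(U_n)\le c_\gamma/\lambda$, so \eqref{eq:key} gives $K_n\le16c_\gamma/(\lambda\sigma_1^2\eta^2)$. By Lemma~\ref{lem:compact}, a minimizer exists.

$(iii)$ Here $\lambda=\Lambda_*$. We have $\delta\le\Lambda_*\Fcal(U)$ on $\Mcal$, so $H(\Lambda_*)=c_\gamma$ by \eqref{eq:H-upper}. The minimizers are therefore the states with $\delta=\Lambda_*\Fcal(U)$. Every maximizer of \eqref{eq:Lambda} is such a state. Conversely, such a state has $\delta\ge0$, hence $\Fcal(U)>0$ by Proposition~\ref{prop:upper}. Then $\delta>0$, and the state is a maximizer of \eqref{eq:Lambda}.
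\end{proof}

\section{Proof of Theorem \ref{thm:endpoint}}\label{sec:endpoint}

Let $\{U_n\}$ be a maximizing sequence for \eqref{eq:Lambda} and write $F_n:=\Fcal(U_n)>0$. Since $0<\delta_n\le c_\gamma$ and $\delta_n/F_n\to\Lambda_*\in(0,\infty)$, the sequence $\{F_n\}$ is bounded.

\begin{lemma}\label{lem:bounded}
The sequence $\{K_n\}$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $K_n\to\infty$ along a subsequence. By Proposition~\ref{prop:shape} and \eqref{eq:w},
\begin{equation}\label{eq:small}
\frac{\|\zeta_n\|_2}{\sqrt{F_n}}\to0,\qquad \nu_n\to0,\qquad \frac{F_n}{K_n}\to0.
\end{equation}
Since $2b\sqrt{I_n}-I_n\le b^2$ for every real $b$, inequality \eqref{eq:P-bound} implies
\begin{equation}\label{eq:ratio}
\sqrt{\frac{\delta_n}{F_n}}\le(2\gamma-1)\cdot\frac{1}{2\sqrt{I_n}}\cdot\frac{|\nu_n|}{\sqrt{F_n}}+\frac{\|\zeta_n\|_2}{\sqrt{F_n}}.
\end{equation}
Lemma~\ref{lem:lower} and Proposition~\ref{prop:mass} give, respectively,
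\[
\frac{1}{2\sqrt{I_n}}\le\frac{\sqrt{\Lambda_*}}{c_\gamma}\sqrt{\sigma_1^2K_n+F_n},\qquad
\frac{|\nu_n|}{\sqrt{F_n}}\le\frac{\sqrt{1+\sigma_1\sigma_2+|\nu_n|}}{(\sigma_1+\sigma_2)\sqrt{K_n}}.
\]
Insert these bounds into \eqref{eq:ratio}, let $n\to\infty$ using \eqref{eq:small}, and divide by $\sqrt{\Lambda_*}$. Since $\sigma_1/(\sigma_1+\sigma_2)=1-\gamma$, the result is
\[
1\le\frac{2\gamma-1}{\gamma}\sqrt{1+\sigma_1\sigma_2}.
\]
Put $t:=\sigma_1/\sigma_2\in(0,1]$. Then $(2\gamma-1)/\gamma=1-t$ and $\sigma_1\sigma_2=t\sigma_2^2<t$. The right-hand side is therefore at most $(1-t)(1+t)=1-t^2<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:endpoint}}]
As $\{F_n\}$ is bounded,
\[
\Pcal(U_n)+\Lambda_*F_n=c_\gamma+F_n\Bigl(\Lambda_*-\frac{\delta_n}{F_n}\Bigr)\to c_\gamma=H(\Lambda_*).
\]
By Lemmas~\ref{lem:compact} and~\ref{lem:bounded}, $H(\Lambda_*)$ is attained, and hence so is $e_*(d_c)$. By Theorem~\ref{thm:main}$(iii)$, problem \eqref{eq:Lambda} has a maximizer. The last assertion of the theorem now follows from parts $(i)$ and $(ii)$ of Theorem~\ref{thm:main}.
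\end{proof}

\begin{thebibliography}{9}

\bibitem{BaoCai}
W. Bao and Y. Cai, Ground states of two-component Bose--Einstein condensates with an internal atomic Josephson junction, \emph{East Asian J. Appl. Math.} \textbf{1} (2011), 49--81.

\bibitem{GNN}
B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, in \emph{Mathematical Analysis and Applications, Part A}, Adv. Math. Suppl. Stud. \textbf{7a}, Academic Press, 1981, 369--402.

\bibitem{GLWZ}
Y. Guo, S. Li, J. Wei and X. Zeng, Ground states of two-component attractive Bose--Einstein condensates I: Existence and uniqueness, \emph{J. Funct. Anal.} \textbf{276} (2019), 183--230.

\bibitem{GZZ}
Y. Guo, X. Zeng and H.-S. Zhou, Blow-up solutions for two coupled Gross--Pitaevskii equations with attractive interactions, \emph{Discrete Contin. Dyn. Syst.} \textbf{37} (2017), 3749--3786.

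\bibitem{Kwong}
M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} \textbf{105} (1989), 243--266.

\bibitem{LiebLoss}
E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics \textbf{14}, American Mathematical Society, 2001.

\bibitem{PZZZ}
W. Peng, X. Zeng, Q. Zhang and H.-S. Zhou, Critical surface for two component Bose--Einstein condensates, arXiv:2609.27316 (2026).

\bibitem{Weinstein}
M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, \emph{Comm. Math. Phys.} \textbf{87} (1983), 567--576.

\bibitem{YT}
S. Yu and C.-L. Tang, A separation threshold for ground states of two-component attractive Bose--Einstein condensates in displaced harmonic traps, arXiv:2610.05183 (2026).

\end{thebibliography}

\end{document}
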